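# When does the density of annihilating random walks equal a return probability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider instantaneous pair annihilation $A+A\to0$ on a randomly filled chain with independent random barriers or traps. Assuming that disorder averages factorize, Schütz and Mussawisade found that the mean density $\rho(t)$ is asymptotic to the mean return probability $P(2t)$. We determine exactly when this is true. The relation and the factorization each hold if and only if the truncated mean of the inverse hopping rate is slowly varying. For a tail of index $0\le\alpha<1$ the ratio $\rho(t)/P(2t)$ converges to a limit between $2^{-1/(1+\alpha)}$ and $2^{-(1-\alpha)/(1+\alpha)}$, so the relation fails throughout this subdiffusive phase. The main tool is an inequality between time-averaged density and return probability that holds for every distribution of the rates.

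---

Diffusion-limited reactions in one dimension are governed by fluctuations. For pair annihilation on an ordered chain the density decays as $(8\pi Dt)^{-1/2}$ [1], which is also the asymptotic probability that a single walker is back at its origin at time $2t$. If this coincidence survived quenched disorder, the reaction kinetics could be read off from one-particle transport.

Schütz [2] and Schütz and Mussawisade [3] expressed the density in an arbitrary medium through two walkers in a dual medium. In [3] the disorder average of the product of their propagators was then replaced by the product of the averages, giving

$$\rho(t)\sim P(2t).\tag{1}$$

Here $\sim$ means that the ratio tends to one as $t\to\infty$. The factorization was tested numerically for two barrier distributions, and its range of validity was posed as an open problem.

Later work has shown that the particles form a Pfaffian process in any fixed medium with bounded rates [4], and has treated the different case of Sinai disorder by real-space renormalization [5]. For barriers and traps the one-particle problem is well understood, including scaling limits and return probabilities [6–8]. These results do not evaluate the average over a medium shared by two walkers, and we know of no earlier determination of when (1) holds.

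We work with independent, identically distributed $\tau_k\in(0,\infty)$, $k\in\mathbb Z$, and impose no moment condition. In the *barrier* model the bond $(k-1,k)$ is crossed in either direction at rate $1/\tau_k$. In the *trap* model a particle at $k$ jumps to each neighbour at rate $1/\tau_k$. Particles annihilate on contact, and initially the sites are occupied independently with probability $1/2$, as in [3].

A single barrier walker started at $j$ is denoted by $X^j_t$, and its symmetric propagator by $p_t(j,k)$. For traps we write $\hat X^j_t$ and $\hat p_t(j,k)$. The symbols $\mathbb E,\mathbb P$ refer to the disorder, and $\mathrm E,\Pr$ to the walks. We put $P(t)=\mathbb E\,p_t(0,0)$. Both $P$ and the mean density $\rho$ will turn out to be the same in the two models.

The distribution enters through its truncated mean. Define $x=x(t)$ and a length $L=L(t)$ by

$$m(x)=\mathbb E\min(\tau,x),\qquad t=\frac{x^2}{m(x)},\qquad L=\frac{x}{m(x)}=\frac tx .\tag{2}$$

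Since $m$ is concave and nondecreasing, $L\ge1$ is nondecreasing and $L^2/t=1/m(x)$ is nonincreasing. Also $L\to\infty$. Time averages are written

$$\langle f\rangle_z=z\int_0^\infty e^{-zt}f(t)\,dt,\qquad h(z)=\langle P\rangle_z\qquad(\operatorname{Re}z>0),$$

so that $h(s/2)$ is the average $\langle\cdot\rangle_s$ of $P(2t)$. A function $m$ is regularly varying with index $\nu$ if $m(\lambda x)/m(x)\to\lambda^\nu$ for all $\lambda>0$, and slowly varying if $\nu=0$. We prove three statements.

**(A)** *For every distribution and all $s,t>0$,*

$$\rho(t)\ge\tfrac12P(t),\qquad \langle\rho\rangle_s\le\langle Q\rangle_s\le h(s/2),\qquad Q(t)=\frac1\pi\int_0^{\pi/2}P\Big(\frac{2t}{1+\sec\phi}\Big)d\phi .\tag{3}$$

*Moreover $c/L(t)\le\rho(t)\le10/L(t)$ with an absolute constant $c>0$.*

**(B)** *The following are equivalent.*

*(a) The relation (1) holds.*

*(b) The barrier propagators factorize: $\mathbb E[p_t(j,k)p_t(j',k')]\sim\mathbb E p_t(j,k)\,\mathbb E p_t(j',k')$ for all fixed sites.*

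*(c) The function $m$ is slowly varying.*

*In that case $\rho(t)\sim\sqrt{m(x(t))/(8\pi t)}$.*

**(C)** *Let $m$ be regularly varying with index $1-\alpha$, where $0\le\alpha\le1$, and put $\gamma=\alpha/(1+\alpha)$. Then $L(t)\rho(t)$ and $\rho(t)/P(2t)$ have positive limits that depend only on $\alpha$. The second limit $R_\alpha$ satisfies*

$$2^{\gamma-1}\le R_\alpha\le\frac1\pi\int_0^{\pi/2}(1+\sec\phi)^\gamma d\phi\le2^{2\gamma-1},\qquad R_0=\tfrac12,\quad R_1=1.\tag{4}$$

For $\alpha<1$ the hypothesis of (C) says that $\mathbb P(\tau>x)$ is regularly varying with index $-\alpha$.

We first recall the duality of [2,3,9] in a form that allows unbounded rates. Attach a Poisson clock to every directed jump. In a bounded time interval infinitely many bonds (or trap sites) on both sides stay silent, so all processes are well defined.

The starting sites whose paths are at $j$ at time $t$ form a finite interval. Site $j$ is occupied exactly when this interval initially held an odd number of particles, which has probability $1/2$ if the interval is nonempty. It is nonempty if it contains $j$, which gives $\rho\ge P/2$.

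Followed backwards in time, the ends of the interval move independently until they meet. They are trap walkers in the barrier model and barrier walkers in the trap model. Hence

$$\Pr(X^j_t\ge k)=\Pr(\hat X^k_t\le j),\tag{5}$$

and the density is half the probability that the two ends have not met. In particular it is nonincreasing. Exchanging two independent walkers after their first meeting [10], we get for the local barrier and trap densities

$$2\rho^{B}_j=\mathrm E\operatorname{sgn}(\hat X_t^{j+1}-\hat X_t^{j}),\qquad 2\rho^{T}_k=\mathrm E\operatorname{sgn}(X_t^{k}-X_t^{k-1}).\tag{6}$$

By (5), $\mathrm E\operatorname{sgn}(\hat X_t^{j+1}-k)-\mathrm E\operatorname{sgn}(\hat X_t^{j}-k)=p_t(k-1,j)+p_t(k,j)$. Averaging $k$ over the law of either walker gives $2\rho_j^B$, and the same argument applies to $\rho^T_k$. Thus $\rho_j^B$ and $\rho_k^T$ are the row and column sums of the array

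$$\tfrac14\,[p_t(k-1,j)+p_t(k,j)]\,[\hat p_t(j,k)+\hat p_t(j+1,k)].$$

By translation invariance they have the same mean. Likewise (5) gives $\mathbb E\hat p_t(0,0)=P(t)$.

Next we write the density in terms of quantities that each depend on only half of the medium. Let $z=|z|e^{i\phi}$ with $0\le\phi<\pi/2$. Let $\chi_n=\mathrm E\,e^{-zT}$, where $T$ is the time at which $X^n$ first reaches $0$. Put

$$V_n=\sum_{j\ge n}\chi_j,\qquad Y=V_1,\qquad \Theta=\sum_{n\ge1}\operatorname{Im}(\chi_{n-1}\chi_n^*),\qquad Z=1+Y+\tilde Y .$$

A tilde marks the mirror-image quantity on the left half-line, which is an independent copy.

The spectral theorem gives $p_t(0,0)=\int e^{-\lambda t}dN(\lambda)$ for a probability measure $N$ on $[0,\infty)$, so $\langle p(0,0)\rangle_z\neq0$. The strong Markov property and $\sum_np_t(n,0)=1$ then show that $\chi$ is absolutely summable, and that

$$\langle p(n,0)\rangle_z=\frac{\chi_n}Z,\qquad h(z)=\mathbb E\frac1Z,\qquad \frac1{|Z(z)|}\le\frac{\sqrt2}{Z(|z|)} .\tag{7}$$

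The last bound uses $|z+\lambda|\ge(|z|+\lambda)/\sqrt2$.

Sum the backward equation for $\chi$ from $n$ to infinity. The flux at infinity vanishes, because $\chi_n\to0$ while $\tau_n\not\to0$. We obtain

$$\chi_{n-1}-\chi_n=z\tau_nV_n\qquad(n\ge1).\tag{8}$$

No $\chi_n$ with $n\ge1$ is zero. Otherwise all later ones would vanish, and by (8) so would $\chi_0=1$. The ratio $Y_n=V_{n+1}/\chi_n$ is the quantity $Y$ for the medium shifted by $n$. Then (8) becomes the familiar continued-fraction recursion [6]

$$\frac1Y=\frac1{1+Y_1}+z\tau_1 .\tag{9}$$

Summation by parts in (8) gives

$$Y=a+be^{-i\phi},\qquad a=\sum_{n\ge1}|\chi_n|^2>0,\qquad b=|z|\sum_{n\ge1}\tau_n|V_n|^2 .\tag{10}$$

So $Y$ lies in the cone $\mathcal C$ spanned by $1$ and $e^{-i\phi}$. Consequently $\chi_{n-1}/\chi_n-1=z\tau_n(1+Y_n)$ has argument in $[0,\phi]$, and

$$0\le\operatorname{Im}(\chi_{n-1}\chi_n^*)\le\tfrac12\tan\phi\,\big(|\chi_{n-1}|^2-|\chi_n|^2\big).\tag{11}$$

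In particular $0\le\Theta\le\frac12\tan\phi$.

For bounded real $f,g$, Plancherel's theorem reads

$$\langle fg\rangle_s=\frac2\pi\int_0^{\pi/2}\operatorname{Re}\big(\langle f\rangle_z^*\langle g\rangle_z\big)\,d\phi,\qquad z=\frac s2(1+i\tan\phi).\tag{12}$$

To apply it to (6), let $\nu(k)=\chi_{k-1}-\chi_k$ for $k\ge1$ and $\tilde\nu(k)=\chi_k-\chi_{k-1}$ for $k\le0$, both zero elsewhere. Each has total mass one. Equations (5) and (7) and the strong Markov property give

$$Z\langle\hat p(0,\cdot)\rangle_z=\tilde Y\nu+(1+Y)\tilde\nu,\qquad Z\langle\hat p(1,\cdot)\rangle_z=(1+\tilde Y)\nu+Y\tilde\nu .$$

For the form $[f,g]=\sum_{j,k}\operatorname{sgn}(k-j)f(j)^*g(k)$, direct summation yields

$$[\tilde\nu,\nu]=-[\nu,\tilde\nu]=1,\qquad[\nu,\nu]=-2i\Theta,\qquad[\tilde\nu,\tilde\nu]=2i\tilde\Theta.$$

The real part of the form on the two transformed propagators is therefore

$$\frac{\operatorname{Re}Z-2\Theta\operatorname{Im}\tilde Y-2\tilde\Theta\operatorname{Im}Y}{|Z|^2}\ge0.$$

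Sums and integrals can be interchanged, since the backward equation gives $\sum_k|\langle\hat p(j,k)\rangle_z|\le1+4/(\tau_j\operatorname{Re}z)$. Averaging over the medium, we arrive at the exact formula

$$\langle\rho\rangle_s=\frac1\pi\int_0^{\pi/2}K(z)\,d\phi,\qquad K(z)=\mathbb E\,\frac{\operatorname{Re}Z-4\Theta\operatorname{Im}\tilde Y}{|Z|^2}.\tag{13}$$

Applied to $p_{2t}(0,0)=\sum_np_t(n,0)^2$, the same formula (12) gives

$$h(s/2)=\frac2\pi\int_0^{\pi/2}\mathbb E\,\frac{1+a+\tilde a}{|Z|^2}\,d\phi .\tag{14}$$

The comparison of (13) with (14) rests on the following inequality, which takes the place of factorization. *For $0<\phi<\pi/2$ and every fixed $w\in1+\mathcal C$,*

$$\mathbb E\,\frac{2a+1-2b}{|Y+w|^2}\ \ge\ \mathbb E\,\frac{W}{|Y+w|^2}\ \ge 0,\qquad W=\frac{\max(a-b,0)^2}{a+1}.\tag{15}$$

To prove it, define for any point $y=a+be^{-i\phi}$ with $a>0$, $b\ge0$,

$$r(y)=\frac{|y|^2}a=a+\frac{b^2}a+2b\cos\phi,\qquad q(y)=\frac a{|y+w|^2}.$$

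Then $1/y=[1+(b/a)e^{i\phi}]/r(y)$, so adding a positive multiple of $z$ to $1/y$ leaves $r$ unchanged. By (9), $r(Y)=r(1+Y_1)$. Hence *$r(Y)$ and $r(Y+1)$ have the same distribution.*

Their difference $\Delta=r(Y)-r(Y+1)=b^2/[a(a+1)]-1$ obeys

$$a\Delta=2b-2a-1+\frac{(a+1-b)^2}{a+1},\qquad(a+1)\Delta=2b-2a-1+\frac{(a-b)^2}a .\tag{16}$$

Both fractions are at least $W$.

We need two properties of $q$. First, on a level curve $r(y)=v$ we have $q(y)=v^{-1}|w|^{-2}|y^{-1}+w^{-1}|^{-2}$. This decreases with $b/a$, because $\cos\phi>0$. If $q_0(v)$ denotes its value at $a=b$, then on this curve $q\le q_0(v)$ where $a\le b$, and $q\ge q_0(v)$ where $a\ge b$.

Second, $\partial q/\partial a\ge0$ wherever $a\le b$. Indeed, write $y+w=A+Be^{-i\phi}$, so that $A\ge a$ and $B\ge b\ge a$. Then

$$|y+w|^4\,\frac{\partial q}{\partial a}=(A-a)^2+B^2-a^2+2B(A-a)\cos\phi\ge0 .$$

Now move along the segment $Y+\xi$, $0\le\xi\le1$, on which $dr/d\xi=1-b^2/(a+\xi)^2$. For a level $v$ strictly between $r(Y)$ and $r(Y+1)$, let $\xi$ be the first point at which $v$ is reached.

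If $\Delta>0$, then $dr/d\xi\le0$ there, so $a+\xi\le b$. The two properties give $q(Y)\le q(Y+\xi)\le q_0(v)$.

If $\Delta<0$, then $a+\xi\ge b$, and $(a+1)/|Y+w|^2\ge q(Y+\xi)\ge q_0(v)$.

Integrate over $v$, using the first identity in (16) when $\Delta\ge0$ and the second when $\Delta<0$. In both cases

$$\frac{2b-2a-1+W}{|Y+w|^2}\le U_0-U_1,\qquad U_i=\int_0^{r(Y+i)}q_0(v)\,dv .$$

The left side is bounded, since $|Y+w|\ge\max(a+1,b)$. The variables $U_0$ and $U_1$ have the same law. Hence $\min(U_0,M)-\min(U_1,M)$ has mean zero, and it is bounded below uniformly in $M$. Fatou's lemma gives $\mathbb E(U_0-U_1)\le0$, which proves (15).

The other ingredient is a sum rule that eliminates $\Theta$:

$$2\,\mathbb E\,\frac{\Theta\,(1+2\operatorname{Re}\tilde Y)}{|Z|^2}=\operatorname{Im}h(z).\tag{17}$$

Let $F(j,k)=\langle\Pr(X^j\le k)\rangle_z$ and $J(j,k)=\operatorname{Im}[F(j-1,k)F(j,k)^*]$. For $j\ge0$ we have $F(j,0)=\chi_j(1+\tilde Y)/Z$ and $F(j,-1)=\chi_j\tilde Y/Z$. The fraction in (17) is therefore the sum over $j\ge1$ of the nonnegative terms $J(j,0)-J(j,-1)$.

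By translation invariance the $j$th term has the same mean as $J(1,1-j)-J(1,-j)$. Since $J$ is bounded and $J(1,-j)\to0$, the means telescope to $\mathbb EJ(1,0)$.

Let $d_+,d_0,d_-$ be the averages $\langle\cdot\rangle_z$ of the probabilities that $\hat X^1$ is above, at, or below $1$. They sum to one, and (5) gives $J(1,0)=\operatorname{Im}(d_0d_+^*)$. Reflection of the medium exchanges $d_+$ and $d_-$. Therefore

$$2\,\mathbb EJ(1,0)=\mathbb E\operatorname{Im}[d_0(1-d_0^*)]=\operatorname{Im}h(z),$$

which is (17).

We can now prove (3). Put $\kappa=\tan(\phi/2)$ and note that

$$\kappa(1+2\operatorname{Re}\tilde Y)+2\operatorname{Im}\tilde Y=\kappa(2\tilde a+1-2\tilde b).$$

Condition on the right half of the medium, which fixes $Y$ and $\Theta\ge0$. By independence, (15) applies to $\tilde Y$ with $w=1+Y$. Together with (17) it gives

$$K(z)\le\operatorname{Re}h(z)+\kappa\operatorname{Im}h(z)=\mathbb E\,\frac{1+a+\tilde a+b+\tilde b}{|Z|^2}.\tag{18}$$

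The equality uses $\cos\phi+\kappa\sin\phi=1$.

To return to the time domain, take $f_v(t)=v(4\pi t^3)^{-1/2}e^{-v^2/4t}$ and $g_v(t)=(\pi t)^{-1/2}e^{-v^2/4t}$. The substitution $u=t\tan^2(\phi/2)$ shows that

$$\int_0^\infty(P*f_v)(t)\,g_v(t)\,dv=\int_0^t\frac{P(t-u)\sqrt t}{\pi\sqrt u\,(t+u)}\,du=Q(t).$$

Since $\langle P*f_v\rangle_z=h(z)e^{-v\sqrt z}$ and $\langle g_v\rangle_z=\sqrt z\,e^{-v\sqrt z}$, formula (12) gives

$$\langle Q\rangle_s=\frac1\pi\int_0^{\pi/2}(\operatorname{Re}h+\kappa\operatorname{Im}h)\,d\phi.$$

Thus $\langle\rho\rangle_s\le\langle Q\rangle_s$. Subtracting from (14), and using mirror symmetry and (15) once more, we find

$$h(s/2)-\langle Q\rangle_s=\frac1\pi\int_0^{\pi/2}\mathbb E\,\frac{2a+1-2b}{|Z|^2}\,d\phi\ \ge\ \frac1\pi\int_0^{\pi/2}\mathbb E\,\frac W{|Z|^2}\,d\phi .\tag{19}$$

This proves (3), with an explicit remainder.

To identify the length scale, take $z=1/t$ real and put $S_n=\tau_1+\dots+\tau_n$. Summing (8) gives $zS_nV_n\le1-\chi_n\le zS_nY$, whence

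$$Y\le n-1+\frac t{S_n},\qquad\frac1Y\le\frac1n+\frac{S_n}t .\tag{20}$$

Markov's inequality for the truncated variables gives $\mathbb P(S_n>v)\le n\,m(v)/v$. For $n\le L$ it follows that

$$\mathbb P(Y<n/2)\le\mathbb P(S_n>t/n)\le\Big(\frac nL\Big)^2\frac{m(xL/n)}{m(x)}\le\frac nL .\tag{21}$$

Since $Z\ge1$ and the two halves are independent, the choice $n=\lceil2v\rceil$ gives

$$\mathbb P(Z<v)\le9v^2/L^2\qquad(v>0),\tag{22}$$

and so $\mathbb E(L/Z)\le6$.

In the other direction take $n=\lceil4L\rceil$. The sum $\sum_{k=1}^n\min(\tau_k/x,1)$ has mean at least $4$ and variance at most its mean. By Chebyshev's inequality $S_n\ge x$ with probability at least $5/9$, and then $Y\le5L$. Hence $Z\le11L$ with probability at least $25/81$. Altogether

$$\frac1{36L(t)}\le h(1/t)\le\frac6{L(t)},\qquad h(\lambda/t)\le\frac{6\sqrt\lambda}{L(t)}\quad(\lambda\ge1).\tag{23}$$

In particular $\int_0^\infty P\,dt=\infty$.

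Monotonicity gives $(1-e^{-1})\rho(t)\le\langle\rho\rangle_{1/t}\le h(1/t)$, so $\rho\le10/L$. It follows that $P(u)\le20\sqrt{T/u}/L(T)$ for $u\le T$. For $T\ge t$, therefore,

$$\frac1{36L(T)}\le h(1/T)\le\frac{40\sqrt{t/T}}{L(T)}+P(t).$$

Choosing $T$ to be a large fixed multiple of $t$ gives $\rho\ge P/2\ge c/L$. This completes (A).

We turn to the necessity of condition (c). Suppose that $m$ is not slowly varying. Then $x\,m'(x)/m(x)=L\,\mathbb P(\tau>x)$ does not tend to zero, so it exceeds some $\eta>0$ along a sequence $t\to\infty$. Along this sequence

$$\liminf\ \mathbb P\big(Y(1/t)\le\delta L\big)>0\qquad\text{for every }\delta>0.\tag{24}$$

Indeed, by the Poisson limit of the binomial law, with probability bounded away from zero at least $2/\delta$ of the first $\lfloor\delta L/2\rfloor$ variables $\tau_k$ exceed $x$. On that event (20) gives $Y\le\delta L$.

If (b) held, even just with all four sites equal to $0$, we would have $\mathbb E|p_t(0,0)-P(t)|=o(P(t))$. Since $\int P\,dt=\infty$, averaging in time would give $Z(1/t)h(1/t)\to1$ in probability. By (23) this means $\mathbb P(Z<L/7)\to0$, contradicting (24) applied to both halves. So (b) fails.

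To rule out (a), let $\epsilon=1/100$ and $n=\lfloor\epsilon L\rfloor$, and consider the event

$$\mathcal E=\{S_n\le x,\ \ Y_n(1/t)\le\epsilon n,\ \ \tilde Y(1/t)\le\epsilon n\}.$$

Its three conditions are independent, and the first has probability at least $1-\epsilon$. By (24), $\liminf\mathbb P(\mathcal E)>0$.

Take $s=2/t$ and $\pi/6\le\phi\le\pi/3$, so that $\operatorname{Re}z=1/t$ and $|z|\le2/t$. Because $|\chi_k(z)|\le\chi_k(\operatorname{Re}z)\le1$, on $\mathcal E$ we have $|V_k|\le2n$ for $1\le k\le n$. Equation (8) then gives $|1-\chi_k|\le4\epsilon$ for these $k$, and so $|Y-n|\le n/20$.

By (10), $b\le n/10$ and $a-b\ge3n/4$. For large $t$ also $a+1\le2n$ and $|Z|\le2n$. Thus $W/|Z|^2\ge1/L$ on $\mathcal E$. Now (19) and (23) yield

$$\frac{\langle\rho\rangle_{2/t}}{h(1/t)}\le1-\frac{\mathbb P(\mathcal E)}{36}.$$

Under (a) the left side would tend to one. Hence each of (a) and (b) implies (c).

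It remains to prove (C), from whose case $\alpha=1$ we will obtain the rest of (B). The length $L$ is now regularly varying with index $\gamma\le1/2$. We use Karamata's theorem [11] in the following form: for nonincreasing $f\ge0$ and $C>0$,

$$L(t)\langle f\rangle_{1/t}\to C\quad\Longleftrightarrow\quad L(t)f(t)\to C/\Gamma(1-\gamma).\tag{25}$$

Let first $0<\alpha\le1$. We have $1-\mathbb Ee^{-\lambda\tau}=\lambda\int e^{-\lambda v}dm(v)$, which by Karamata's Abelian theorem is asymptotic to $\Gamma(2-\alpha)\lambda\,m(1/\lambda)$ as $\lambda\to0$. Hence the random measures

$$\mu_t=\sum_{n\ge1}\frac{\tau_n}x\,\delta_{n/L}$$

converge vaguely in law to the increment measure $\mu$ of the subordinator with Laplace exponent $\Gamma(2-\alpha)\lambda^\alpha$. For $\alpha=1$ this is Lebesgue measure. By Skorokhod's representation we may assume almost sure convergence along any given sequence of times. We follow the standard continuity argument for strings [7,12] and extend it to $\Theta$.

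Fix $\zeta$ with $\operatorname{Re}\zeta>0$, $\operatorname{Im}\zeta\ge0$, and set $z=\zeta/t$. Let $\psi_t$ interpolate linearly the values $\psi_t(n/L)=V_n/L$, $n\ge0$. Its slopes are $-\chi_n$, so $|\psi_t'|\le1$, and (8) says

$$\psi_t'(u)=-1+\zeta\int_{(0,u]}\psi_t\,d\mu_t .\tag{26}$$

Also $|\psi_t|\le[1+Y(\operatorname{Re}z)]/L$, which stays bounded by (20) with $n=\lceil L\rceil$. By the Arzelà–Ascoli theorem, subsequences converge locally uniformly to bounded solutions of (26) with $\mu$ in place of $\mu_t$.

There is only one such solution. The difference $f$ of two of them satisfies

$$\tfrac12(|f|^2)'(u)=\int_0^u|f'|^2\,du'+\operatorname{Re}\zeta\int_0^u|f|^2d\mu,$$

so it is unbounded unless it vanishes. Thus $\psi_t\to\psi$, and by (26) $\psi'_t\to\psi'$ almost everywhere. In particular $Y/L\to\psi(0)$.

By (8), $\Theta=\int I_t\,d\mu_t$, where

$$I_t(u)=-\operatorname{Im}\big(\zeta\psi_t(u)\psi_t'(u)^*\big)=\operatorname{Im}\big(\zeta\psi_t(0)\big)-\operatorname{Im}\zeta\int_0^u|\psi_t'|^2 .$$

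These functions converge locally uniformly. By (11), the terms of $\Theta$ beyond index $n$ sum to at most $\frac12\tan\phi\,|\chi_n|^2$, and $|\chi_n|\le Y(\operatorname{Re}z)/n$. This is uniformly small when $n/L$ is large. So $\Theta$ converges too, jointly with $Y/L$, and the limit law depends only on $\alpha$ and $\zeta$.

The variable averaged in (13) is at most $(1+2\tan\phi)/|Z|$. By (7) and (22), $L/|Z|$ is uniformly integrable. Therefore $L\,h(\zeta/t)$ and $L\,K(\zeta/t)$ converge. On the line $\zeta=1+i\tan\phi$, equations (18), (7) and (23) give the integrable bound

$$0\le L\,K(z)\le2L\,h(|z|)\le12\sqrt{\sec\phi}.$$

Hence $L\langle\rho\rangle_{2/t}$ converges. By (25) and (A), both $L\rho$ and $LP$ have positive limits, and $R_\alpha=\lim_{s\to0}\langle\rho\rangle_s/h(s/2)$.

For $\alpha=1$ the solution is $\psi(u)=\zeta^{-1/2}e^{-u\sqrt\zeta}$. So $Y/L\to\zeta^{-1/2}$ and $\Theta\to\kappa/2$ in probability. It follows that $L\,h(1/t)\to1/2$ and

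$$L\langle\rho\rangle_{2/t}\to\frac1{2\pi}\int_0^{\pi/2}\frac{d\phi}{\cos(\phi/2)\sqrt{\cos\phi}}=\frac12 .$$

Thus $R_1=1$ and $\rho\sim1/(\sqrt{8\pi}\,L)$. This shows that (c) implies (a), with the amplitude stated in (B).

For $\alpha=0$ the tail of $\tau$ is slowly varying and $L\,\mathbb P(\tau>x)\to1$. Let $n$ be the first positive index with $\tau_n>x$. Then $n/L$ converges in law to a unit exponential, $\tau_n/x\to\infty$ in probability, and

$$\mathbb ES_{n-1}=\frac{m(x)}{\mathbb P(\tau>x)}-x=o(x).$$

By (20), applied at $n$ and $n-1$, the variable $Y(1/t)/L$ has the same exponential limit. The reciprocal of a sum of two independent unit exponentials has mean one. So (22) gives $L\,h(1/t)\to1$, and $P\sim1/L$.

For every $\alpha\in[0,1]$ we now know that $P$ is regularly varying with index $-\gamma$. Dividing (3) by $h(s/2)$ and using (23) for dominated convergence, we obtain

$$2^{\gamma-1}\le\liminf_{s\to0}\frac{\langle\rho\rangle_s}{h(s/2)}\le\limsup_{s\to0}\frac{\langle\rho\rangle_s}{h(s/2)}\le\frac1\pi\int_0^{\pi/2}(1+\sec\phi)^\gamma d\phi .$$

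At $\alpha=0$ the outer terms coincide, and (25) gives $\rho\sim1/(2L)$ and $R_0=1/2$. The last bound in (4) is Jensen's inequality, because $\int_0^{\pi/2}\sqrt{1+\sec\phi}\,d\phi=\pi$. This proves (C).

Finally we show that (c) implies (b). For fixed $n$ and real $\zeta>0$ we have $1-\chi_n\le zS_nY\to0$ in probability. By (7), therefore, $L\langle p(j,k)\rangle_{\zeta/t}\to\sqrt\zeta/2$ in probability for all fixed $j,k$.

The functions $p_t(j,j)$ and $p_t(j,j)+p_t(k,k)+2p_t(j,k)$ are nonincreasing by the spectral theorem. Apply the continuity theorem for Laplace transforms to them, along subsequences that converge almost surely for all rational $\zeta$. It gives $L\,p_t(j,k)\to(4\pi)^{-1/2}$ in probability.

Slow variation implies $m(\lambda x)\le2\sqrt\lambda\,m(x)$ for all $\lambda\ge1$ and large $x$ (Potter's bound [11]). Inserted in (21), this improves (22) to $\mathbb P(Z<v)\le C(v/L)^3$. Moreover $p_t(0,0)\le2/Z(1/t)$ and $2p_t(j,k)\le p_t(j,j)+p_t(k,k)$. The convergence thus holds in mean square, which gives (b) and completes (B).

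As examples, consider the distributions discussed in [3]. If $1/D=\mathbb E\tau$ is finite, then $\rho\sim(8\pi Dt)^{-1/2}$. (The prefactor printed in [3] has $4\pi$ in place of the $8\pi$ that (1) implies.) If the rates are uniform on $(0,1/2]$, the marginal distribution tested there, factorization does hold and $\rho\sim\sqrt{\ln t/(8\pi t)}$.

For activated hopping, let $\tau=e^{\beta E}$ with $E$ exponentially distributed with mean $\sigma$. Then (1) holds exactly when $\sigma\beta\le1$, and at the transition $\rho\sim\sqrt{\ln t/(16\pi t)}$. At every lower temperature the predicted exponent $\gamma=1/(1+\sigma\beta)$ is correct, but (1) overestimates the amplitude. At half the critical temperature, for instance, $2^{-2/3}\le R_{1/2}\le2^{-1/3}$.

In summary, for independent barriers or traps:

(i) The return-probability law (1) and the factorization of barrier propagators are each equivalent to slow variation of the truncated mean. This settles the problem raised in [3] for these media.

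(ii) After exponential averaging in time, $P(2t)$ is an upper bound on the density for every distribution and on every time scale.

(iii) The Smoluchowski estimate $1/\sqrt{D_{\rm eff}t}$ is correct up to absolute constants, at all times and for all distributions, if one takes $D_{\rm eff}=1/m(x(t))$.

(iv) For tails of index $\alpha<1$, the ratio $\rho(t)/P(2t)$ has a universal limit strictly below one. It equals $1/2$ for slowly varying tails. For $0<\alpha<1$ we have the bounds (4) but no closed form.
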